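\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}
\title{Sharp Non-Symmetric Correlation Inequalities\\ for Gaussian Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\mu$ be the standard Gaussian measure on $\R^n$. We show that convex sets $K,L$ with a common Gaussian centroid $c$ satisfy
$$\mu(K\cap L)\,\mu(K-L)\geq e^{|c|^2/2}\mu(K)\,\mu(L).$$
The constant is optimal for every $c$, and we find all cases of equality. This strengthens the non-symmetric correlation inequalities of Szarek--Werner and Nakamura--Tsuji. Already for $c=0$ it answers a question of E.~Milman, Nakamura and Tsuji. We also solve their characterization problem: $\mu(sK\cap tL)\,\mu(aK+bL)\geq\mu(K)\,\mu(L)$ holds for all convex sets with centroids at the origin if and only if each of $|s|$, $|t|$, $|at|$, $|bs|$, $|a|+|b|$ is at least $1$. The proofs combine a maximum principle with two trace inequalities for Hessians of Gaussian integrals.
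\end{abstract}

\section{Introduction}

Throughout, $\mu$ is the standard Gaussian measure on $\R^n$, and the {\em centroid} of a set $K$ of positive measure is $\mu(K)^{-1}\int_Kx\,d\mu(x)$. For convex sets symmetric about the origin, the correlation inequality
\begin{equation}\label{gci}
\mu(K\cap L)\geq\mu(K)\,\mu(L)
\end{equation}
was proved by Royen [R] (see also [L-M]), after partial results by Sidak [S], Pitt [P] and others. Szarek and Werner [S-W] found that symmetry can be traded for a condition on centroids. They proved (\ref{gci}) when $K$ is convex, $L=\{x:a\leq\langle x,u\rangle\leq b\}$ is a layer, and the two centroids lie on one hyperplane orthogonal to $u$. They asked whether (\ref{gci}) holds for any two convex sets with a common centroid. Nakamura and Tsuji [N-T] showed that it does, and Ammari [A] has recently improved their inequality by a correction depending on the centroid.

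A strengthening of another kind was conjectured, for symmetric sets, by Tehranchi [T]. E.~Milman, Nakamura and Tsuji [M-N-T] proved it for all convex sets with centroids at the origin:
\begin{equation}\label{plus}
\mu(K\cap L)\,\mu(K+L)\geq\mu(K)\,\mu(L).
\end{equation}
Without symmetry one would expect $K-L$ here. That set does not change when $K$ and $L$ are translated together, and it is the one in the classical inequality $|K\cap L|\,|K-L|\geq|K|\,|L|$ for volumes of convex bodies with a common center of mass ([Sp], [M-P]). The version of (\ref{plus}) with $K-L$ is left as an open problem in [M-N-T], where the reduction to Gaussian functions that yields (\ref{plus}) is shown to fail for it. Our first result settles this problem.

\head{Theorem 1.} {\em Let $K,L\subseteq\R^n$ be closed convex sets with non-empty interiors, and with centroids $p$ and $c$ respectively. Suppose that $p=c$ or, more generally, that $L+(p-c)=L$. Then
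\begin{equation}\label{main}
\mu(K\cap L)\,\mu(K-L)\geq e^{|c|^2/2}\mu(K)\,\mu(L).
\end{equation}
For each $c$ the constant is the best possible, even among layers with $p=c$. Equality holds if and only if $c=0$ and there is a linear subspace $E$ with $K+E=K$ and $L+E^\perp=L$.}

\medskip When $L$ is a layer, the hypothesis is exactly that of [S-W]. For confidence regions we get the following statement, in which infinite endpoints are allowed.

\head{Theorem 1A.} {\em Let $X_1,\ldots,X_N$ be jointly Gaussian with mean zero. Suppose that the events ${\cal E}=\{a_i\leq X_i\leq b_i\mbox{ for all }i\}$ and ${\cal E}'=\{a_i'\leq X_i\leq b_i'\mbox{ for all }i\}$ have positive probabilities, and that $\E(X_i|{\cal E})=\E(X_i|{\cal E}')$ for all $i$. Then}
$$\PP({\cal E}\cap{\cal E}')\cdot\PP(a_i-b_i'\leq X_i\leq b_i-a_i'\mbox{ for all }i)\geq\PP({\cal E})\,\PP({\cal E}').$$

The authors of [M-N-T] also ask for which non-zero real $s,t,a,b$ the inequality
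\begin{equation}\label{four}
\mu(sK\cap tL)\,\mu(aK+bL)\geq\mu(K)\,\mu(L)
\end{equation}
holds for all convex sets with centroids at the origin. The essential case is $s=1/|b|$, $t=1/|a|$, where they note that $|a|,|b|\leq1\leq|a|+|b|$ is necessary. For $ab>0$ they prove sufficiency under the further condition $3\min(a^2,b^2)+\max(a^2,b^2)\geq1$. For $ab<0$ the case $a^2+b^2=1$ is due to V.~Milman and Pajor [M-P]. The complete answer turns out not to depend on the signs.

\head{Theorem 2.} {\em Let $n\geq1$. Inequality (\ref{four}) holds for all convex $K,L\subseteq\R^n$ with centroids at the origin if and only if}
$$\min\{|s|,\ |t|,\ |at|,\ |bs|,\ |a|+|b|\}\geq1 .$$

Both theorems come from an inequality with no hypothesis on centroids. Put
$$m(K)=\inf_{\theta\in\R^n}\int_Ke^{\langle\theta,x\rangle}d\mu(x).$$
Then $m(K)\leq\mu(K)$, with equality when the centroid of $K$ is the origin.

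\head{Theorem 3.} {\em Let $0<a,b\leq1\leq a+b$ and $\sigma=\pm1$. For all convex $K,L\subseteq\R^n$,}
\begin{equation}\label{mineq}
m(b^{-1}K\cap a^{-1}L)\;m(aK+\sigma bL)\geq m(K)\,m(L).
\end{equation}

The theorems are proved in Section 3, apart from several lemmas whose proofs occupy Section 4. We maximize the defect in (\ref{mineq}) over translations and covariance matrices, and compare Hessians at a maximum point. Section 2 supplies the information about Hessians that makes this comparison succeed (Proposition 6). Two ideas used there are borrowed: Royen's Laplace transform argument, and the rotation of two independent copies by $45^\circ$, on which [N-T] and [M-N-T] also rely. The use of a maximum principle for Gaussian inequalities goes back at least to Borell [Bo].

\section{Preliminaries about Gaussian integrals}

For a symmetric matrix $A$ we write $A[x]=\langle Ax,x\rangle$. Inequalities between such matrices are in the sense of quadratic forms, and $\|\cdot\|$ is the Hilbert--Schmidt norm. For $A\geq0$ let $h(A)=A(I+A)^{-1}$. If $A,B\geq0$ and $G=(I+A+B)^{-1}$, then $G\leq(I+A)^{-1}$ and $G\leq(I+B)^{-1}$ give the familiar inequality
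\begin{equation}\label{rot}
\tr h(A+B)=\tr AG+\tr BG\leq\tr h(A)+\tr h(B).
\end{equation}
Moreover
\begin{equation}\label{T}
(I+A)G(I+B)=\big(I-h(B)h(A)\big)^{-1},
\end{equation}
as one sees by inverting both sides. The left side has trace $n+\tr AGB$, and the eigenvalues of $h(B)h(A)$ lie in $[0,1)$. Hence $\tr AGB\geq0$.

Let $d\lambda=(2\pi)^{-n/2}dz$. If $X$ has density $f$ with respect to $\lambda$, put $\Ent X=-\int f\log f\,d\lambda$. Recall that
\begin{equation}\label{ent}
\Ent X\leq\tfrac12\log\det(e\Cov X)\leq\tfrac12\tr\Cov X,
\end{equation}
the first inequality being an equality for Gaussian $X$. For a convex function $\varphi:\R^n\to[0,\infty]$ and a matrix $\tau>0$ define
\begin{equation}\label{W}
W_\varphi(\tau,x)=\sup_\theta\Big(-\log\int e^{\langle\theta,z\rangle-\varphi(x+z)-\tau[z]/2}\,d\lambda(z)\Big).
\end{equation}
We write $W_K$ when $\varphi$ equals $0$ on $K$ and $\infty$ elsewhere. A change of variables gives
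\begin{equation}\label{scale}
\begin{aligned}
W_\varphi(\tau,x)&=W_{\varphi(x+\tau^{-1/2}\cdot)}(I,0)+\tfrac12\log\det\tau,\\
W_K(\tau,x)&=-\log m\big(\tau^{1/2}(K-x)\big)+\tfrac12\log\det\tau .
\end{aligned}
\end{equation}
If $\varphi_k\uparrow\varphi$, then $W_{\varphi_k}\uparrow W_\varphi$, by dominated convergence and an exchange of suprema. We collect a few more standard facts.

\head{Proposition 4.} {\em Let $\varphi$ be finite near $x$. The supremum in (\ref{W}) is attained at a unique $\theta$. The corresponding integrand, normalized, defines a probability measure $\nu$ with mean $0$. Let $\Sigma$ be its covariance.

\noindent{\rm(i)} $W_\varphi$ is smooth near $(\tau,x)$. Its gradient in $\tau$ is $\Sigma/2$, and its Hessian in $x$ is $\Sigma^{-1}-\tau\geq0$.

\noindent{\rm(ii)} $W_\varphi(\tau,x)$ is the minimum of $\E\varphi(X)+\frac12\tr(\tau\Cov X)-\Ent X$ over square integrable $X$ with mean $x$. It is attained only when $X-x$ has law $\nu$.}

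\head{Proof.} The logarithm of the integral is smooth and strictly convex in $\theta$. It tends to $\infty$ with $|\theta|$, since $\varphi$ is bounded near $x$. Its gradient and Hessian are the mean and covariance of the normalized integrand. This gives the first assertions, smoothness, and the gradient in $\tau$. The function $W_\varphi(\tau,x)+\tau[x]/2$ is the Legendre transform of $\theta\mapsto\log\int e^{\langle\theta,z\rangle-\varphi(z)-\tau[z]/2}d\lambda$, so its Hessian is $\Sigma^{-1}$. The bound $\Sigma\leq\tau^{-1}$ is the Brascamp--Lieb variance inequality [B-L]. The expression in (ii) exceeds $W_\varphi(\tau,x)$ by the relative entropy of the law of $X-x$ with respect to $\nu$. \done

The next statement is the core of Royen's proof. We need it for arbitrary perturbations of the covariance, so we recall the argument.

\head{Proposition 5} (Royen){\bf.} {\em Let $\xi(t)$ be a centered Gaussian vector in $\R^N$ whose covariance $\Gamma(t)>0$ is smooth in $t$. If all principal minors of $\Gamma(t)$ have non-negative derivatives at $t=0$, then $\PP(\max_i|\xi_i(t)|\leq1)$ has a non-positive derivative there.}

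\head{Proof.} For $s\in(0,\infty)^N$ let $P(s,t)=\PP(\xi_i(t)^2/2\leq s_i\mbox{ for all }i)$. Its Laplace transform in $s$ at $(l_1,\ldots,l_N)$ is $\Delta^{-1/2}\prod_il_i^{-1}$, where
$$\Delta=\det\big(I+\operatorname{diag}(l_i)\,\Gamma\big)=\sum_{J\subseteq\{1,\ldots,N\}}\det\Gamma_J\prod_{i\in J}l_i .$$
The function $\partial_tP(s,0)$ is bounded and continuous, and its transform is
$$-\tfrac12\sum_J(\det\Gamma_J)'\,\Delta^{-3/2}\prod_{i\notin J}l_i^{-1}.$$
Now $\Delta^{-3/2}$ is the transform of the law of a sum of three independent copies of $(\xi_i^2/2)_i$, and $l_i^{-1}$ is the transform of Lebesgue measure on the $i$-th half-axis. By uniqueness of Laplace transforms, $-\partial_tP(s,0)\,ds$ is a positive measure. \done

Given convex functions $\varphi_1,\psi_1:\R^n\to[0,\infty]$, put
$$V(\tau,x,y)=W_{\varphi_1(x+\cdot)+\psi_1(y+\cdot)}(\tau,0).$$
This function need not be smooth. We call a quadratic form $Q$ on $\R^n\times\R^n$ an {\em upper Hessian} of $V(\tau,\cdot,\cdot)$ at a point if $Q$ is the Hessian there of a $C^2$ function that touches $V(\tau,\cdot,\cdot)$ locally from above.

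\head{Proposition 6.} {\em Let $\varphi_1,\psi_1$ be finite near $0$. Let $C$ be the Hessian of $W_{\varphi_1+\psi_1}(\tau,\cdot)$ at $0$, and let $Q$ be an upper Hessian of $V(\tau,\cdot,\cdot)$ at $(0,0)$.

\noindent{\rm(i)} $Q(z,z)\geq C[z]$ for all $z$.

\noindent{\rm(ii)} There are $0\leq C_1,C_2\leq C$ such that $Q(x,y)\geq\max(C_1[x],C_2[y])$ for all $x,y$, and
$$\tr C(\tau+C)^{-1}\leq\tr C_1(\tau+C_1)^{-1}+\tr C_2(\tau+C_2)^{-1}.$$

\noindent{\rm(iii)} If $\tau=I$, then for every $n\times n$ matrix $T$}
$$\sum_{j=1}^nQ\big(Te_j+\tfrac12e_j,\ Te_j-\tfrac12e_j\big)+\|T\|^2\geq\tfrac14\tr h(C).$$

\head{Proof.} By a linear change of variables we may take $\tau=I$. Let ${\cal H}$ be the set of quadratic forms $H$ on $\R^n\times\R^n$ with the following two properties:

\smallskip\noindent(a) $\sum_jH(e_j,-e_j)\geq\sum_jH(e_j,e_j)$;

\noindent(b) there are $\pi_1,\pi_2\geq0$ with $H(x,y)\geq\max(\pi_1[x],\pi_2[y])$ for all $x,y$, and $\tr\pi_1+\tr\pi_2\geq\sum_jH(e_j,e_j)$.

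\smallskip\noindent This is a closed convex cone. For $A,B\geq0$ and $G=(I+A+B)^{-1}$, it contains
$$H_{A,B}(x,y)=\min_z\big(|z|^2+A[x-z]+B[y-z]\big)=A[x]+B[y]-G[Ax+By].$$
Indeed, (a) says that $\tr AGB\geq0$, and (b) holds with $\pi_1=h(A)$, $\pi_2=h(B)$, by (\ref{rot}).

Put $f=e^{-\varphi_1}$ and $g=e^{-\psi_1}$. With $Z,Z',Z''$ independent and of law $\mu$, let
$$\Phi_\delta(x,y)=-\log\E f(x+Z+\sqrt\delta Z')\,g(y+Z+\sqrt\delta Z'').$$
We claim that {\em for $\delta>0$ the Hessian of $\Phi_\delta$ lies in ${\cal H}$ at every point.}

Translating $f$ and $g$, we need only consider the origin. Let $\Gamma>0$ be the covariance of $(Z+\sqrt\delta Z',Z+\sqrt\delta Z'')$, and let $p_\Gamma$ be the density of this vector. Put $F(x,y)=f(x)g(y)$, and let $Y$ have density proportional to $Fp_\Gamma$. The Hessian in question is $\Gamma^{-1}-\Gamma^{-1}(\Cov Y)\Gamma^{-1}$. By separation it suffices to prove
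\begin{equation}\label{sep}
\tr\Theta\big(\Gamma^{-1}-\Gamma^{-1}(\Cov Y)\Gamma^{-1}\big)\geq0
\end{equation}
for each symmetric $\Theta$ such that $\tr\Theta H\geq0$ for all $H\in{\cal H}$.

If $N=A\oplus B\geq0$, then $(I+N\Gamma)^{-1}N$ is the matrix of $H_{A',B'}$, where $A'=A(I+\delta A)^{-1}$ and $B'=B(I+\delta B)^{-1}$. Therefore
\begin{equation}\label{minor}
\frac d{dt}\Big|_{t=0}\log\det\big(I+N(\Gamma+t\Theta)\big)=\tr\Theta(I+N\Gamma)^{-1}N\geq0 .
\end{equation}
Let $(X_1,X_2)$ be centered Gaussian with covariance $\Gamma+t\Theta$. Form a vector $\xi(t)$ from finitely many linear functionals of $X_1$ and finitely many of $X_2$, adding to each an independent $N(0,\varepsilon)$ variable. Every principal minor of its covariance is a power of $\varepsilon$ times a determinant as in (\ref{minor}), so Proposition 5 applies. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{der}
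\int F\;\frac d{dt}\Big|_{t=0}p_{\Gamma+t\Theta}\leq0
\end{equation}
when $f,g$ are indicators of finite intersections of symmetric layers. By dominated convergence and integration over level sets, (\ref{der}) holds for all bounded even log-concave $f,g$. For such functions it is the same as (\ref{sep}).

For general $f,g$, let $Y'$ be an independent copy of $Y$. Conditionally on $(Y+Y')/\sqrt2=s$, the vector $(Y-Y')/\sqrt2$ has density proportional to
$$w\mapsto F\Big(\frac{s+w}{\sqrt2}\Big)F\Big(\frac{s-w}{\sqrt2}\Big)p_\Gamma(w).$$
This density is of the even type just treated, and the average of its covariance over $s$ is $\Cov Y$. So (\ref{sep}) holds, and the claim is proved.

Next, completing the square in (\ref{W}) gives
$$V(I,x,y)=\sup_\theta\big(\Phi_0(x+\theta,y+\theta)-\tfrac12|\theta|^2\big).$$
Let $\theta_0$ be optimal at $(0,0)$, and let $q$ be the touching function with Hessian $Q$. For $\varepsilon>0$ and $\delta=0$, the function
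$$\Phi_\delta(x+\theta,y+\theta)-\tfrac12|\theta|^2-q(x,y)-\varepsilon\big(|x|^2+|y|^2+|\theta-\theta_0|^2\big)$$
has a strict local maximum at $(0,0,\theta_0)$. Near $(\theta_0,\theta_0)$ the function $\Phi_0$ is continuous and $\Phi_\delta\to\Phi_0$ uniformly. So for small $\delta>0$ there are local maximum points tending to $(0,0,\theta_0)$. The corresponding Hessians $H_\delta\in{\cal H}$ of $\Phi_\delta$ satisfy
$$0\leq H_\delta(x+\theta,y+\theta)\leq Q(x,y)+|\theta|^2+2\varepsilon\big(|x|^2+|y|^2+|\theta|^2\big).$$
Also $H_\delta(z,z)=(I-\Sigma_\delta)[z]$, where $\Sigma_\delta$ is the covariance of $\mu$ weighted by the product of the smoothed and translated $f$ and $g$. By dominated convergence, $\Sigma_\delta\to(I+C)^{-1}$. Letting $\delta\to0$ and then $\varepsilon\to0$ along subsequences, we find $H\in{\cal H}$ such that, for all $x,y,z,\theta$,
\begin{equation}\label{HQ}
H(z,z)=h(C)[z],\qquad H(x+\theta,y+\theta)\leq Q(x,y)+|\theta|^2 .
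\end{equation}

Now (iii) follows from (a), on taking $\theta=-Te_j$ in (\ref{HQ}). For $0\leq\pi<I$ we have $\sup_\theta(\pi[x+\theta]-|\theta|^2)=\big(\pi(I-\pi)^{-1}\big)[x]$. With $\pi=h(C)$ this gives (i). The matrices in (b) satisfy $\pi_i\leq h(C)$, and the same formula gives (ii) with $C_i=\pi_i(I-\pi_i)^{-1}$. \done

\section{Proofs of the Theorems}

The parameters in Theorem 3 fill a triangle. We first treat its vertex $a=b=1$, and then the opposite side $a+b=1$, in the following functional form. The rest of the triangle is obtained by interpolation.

\head{Proposition 7.} {\em Let $\sigma=\pm1$, and let $\varphi,\psi,\varphi_1,\psi_1,\chi$ be non-negative Lipschitz convex functions on $\R^n$ with
$$\varphi_1(x)+\psi_1(y)+\chi(x+\sigma y)\leq\varphi(x)+\psi(y)\qquad\mbox{for all }x,y.$$
If $a=b=1$, or if $a,b>0$ and $a+b=1$, then}
\begin{equation}\label{fun}
W_{\varphi_1+\psi_1}\big((ab)^{-2}I,0\big)+W_\chi(I,0)\leq W_\varphi(a^{-2}I,0)+W_\psi(b^{-2}I,0).
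\end{equation}

Each of the two cases needs a lemma about matrices. Both lemmas are proved in Section 4.

\head{Lemma 8.} {\em Let $A,B,C,D\geq0$. Suppose that $C$ and the form
\begin{equation}\label{Q}
Q(x,y)=A[x]+B[y]-D[x+\sigma y]
\end{equation}
satisfy the conclusions of Proposition 6 with $\tau=I$, and that
\begin{equation}\label{stat}
(I+C)^{-1}+(I+D)^{-1}\leq(I+A)^{-1}+(I+B)^{-1}.
\end{equation}
Then (\ref{stat}) is an equality. If $\sigma=-1$, then also $AB=0$.}

\head{Lemma 9.} {\em Let $\frac13\leq\kappa<1$ and $0\leq C'\leq C\leq\kappa I$. For every matrix $\beta>0$,}
$$\tr C'(I-C+C')^{-1}\leq\tfrac12\tr(\beta^{-1}C'+\beta C)+n\Big(\frac\kappa{1-\kappa}-\frac12\Big).$$

\head{Proof of Proposition 7.} Convolve $\varphi_1,\psi_1$ with a narrow Gaussian, and add a small multiple of $1+|\cdot|$ to $\varphi$ and $\psi$. By Proposition 4(ii) this changes the terms of (\ref{fun}) as little as we wish. So we may assume that $\varphi_1,\psi_1$ have Hessians at most $\frac12\Lambda I$ for some $\Lambda$, and that for some $\delta>0$
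\begin{equation}\label{slack}
\varphi_1(x)+\psi_1(y)+\chi(x+\sigma y)-\varphi(x)-\psi(y)\leq-\delta(|x|+|y|).
\end{equation}

\medskip\noindent{\em The case $a=b=1$.} Abbreviate $W_\varphi(I,0)$ to $w(\varphi)$. For an arbitrary $n\times n$ matrix $T$ put
\begin{align*}
F(T,x,y)={}&w\big(\varphi_1(x+T\cdot)+\psi_1(y+T\cdot)\big)+w\big(\chi(x+\sigma y+T\cdot)\big)\\
&-w\big(\varphi(x+T\cdot)\big)-w\big(\psi(y+T\cdot)\big).
\end{align*}
The minimizers in Proposition 4(ii) have covariance at most $I$, so $F$ is Lipschitz. Also $F(0,x,y)$ is the left side of (\ref{slack}). Hence, for $\varepsilon>0$, the function $F-\varepsilon\|T\|^2$ attains its maximum, say at $(T_0,x_0,y_0)$.

Replace $\varphi$ by $\varphi(x_0+T_0\cdot)$, and the other four functions correspondingly. Consider the points $(T_0\tau^{-1/2},x_0+T_0x,y_0+T_0y)$. By (\ref{scale}), the function
$$V(\tau,x,y)+W_\chi(\tau,x+\sigma y)-W_\varphi(\tau,x)-W_\psi(\tau,y)-\varepsilon\tr(\tau^{-1}T_0^*T_0),$$
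formed from the new functions, is maximal at $(I,0,0)$. Let $A,B,C,D$ be the Hessians in $x$ of $W_\varphi,W_\psi,W_{\varphi_1+\psi_1},W_\chi$ at $(I,0)$. Then (\ref{Q}) is an upper Hessian of $V$, and differentiation in $\tau$ gives
$$(I+A)^{-1}+(I+B)^{-1}-(I+C)^{-1}-(I+D)^{-1}=2\varepsilon T_0^*T_0 .$$
Lemma 8 forces $T_0=0$. So the maximum is at most $0$, and $F(I,0,0)\leq\varepsilon n$. Letting $\varepsilon\to0$ proves (\ref{fun}).

\medskip\noindent{\em The case $a+b=1$.} For $M_1,M_2>0$ let $M_1\#M_2$ be their geometric mean, and put
$$M_+=M_1+M_2+2M_1\#M_2,\qquad M_-=\big(M_1^{-1}+M_2^{-1}+2(M_1\#M_2)^{-1}\big)^{-1}.$$
The geometric mean and the parallel sum $(M^{-1}+N^{-1})^{-1}$ are smooth, monotone and jointly concave, and they commute with congruences [Bh, Chapter 4]. The same is therefore true of $M_\pm$. If $M_1=\alpha^2$ and $M_2=\beta^2$ with $\alpha,\beta>0$ diagonal, then $M_+=(\alpha+\beta)^2$ and $M_-=(\alpha^{-1}+\beta^{-1})^{-2}$. By simultaneous diagonalization,
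\begin{equation}\label{means}
\begin{gathered}
M_-\leq M_+,\qquad\det M_-\det M_+=\det M_1\det M_2,\\
(ab)^{-2}M_-+M_+\leq a^{-2}M_1+b^{-2}M_2 .
\end{gathered}
\end{equation}
For the last inequality, write scalars $\alpha,\beta$ as $au,bv$, and add $(au+bv)^2\leq au^2+bv^2$ to $(b/u+a/v)^{-2}\leq bu^2+av^2$.

Suppose that the left side of (\ref{fun}) exceeds the right side by $d>0$. Consider matrices $\tau,\rho>0$ and random vectors $X,Y$ with finite entropies, means $x,y$ and covariances $M_1,M_2$. Define
\begin{align*}
\Psi={}&V(\tau,x,y)+W_\chi(\rho,x+\sigma y)-\tfrac12\tr\big(\tau M_-+(\rho+\varepsilon I)M_+\big)\\
&+(1+\eta)(\Ent X+\Ent Y)-\E\varphi(X)-\E\psi(Y).
\end{align*}
Take $\tau=(ab)^{-2}I$ and $\rho=I$, and let $X,Y$ be the minimizers for the right side of (\ref{fun}). By (\ref{means}) we can fix $\varepsilon>0$ so that this choice gives $\Psi\geq d/2$ whenever $0<\eta\leq\varepsilon/2$. We shall reach a contradiction as $\eta\to0$.

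\medskip{\em Step 1: a maximum point.} Bound $V$ and $W_\chi$ by Proposition 4(ii), using Gaussian vectors with covariances $M_-$ and $M_+$. Together with Jensen's inequality, (\ref{ent}), (\ref{slack}) and (\ref{means}), this gives
\begin{equation}\label{bound}
\Psi\leq\ell\sqrt{\tr M_+}-\tfrac\varepsilon2\tr M_+-\delta(|x|+|y|)+\eta(\Ent X+\Ent Y),
\end{equation}
where $\ell$ depends only on the Lipschitz constants. The last term is at most $\frac\varepsilon4\tr M_+$. So $\Psi\geq d/2$ implies
\begin{equation}\label{rR}
r\leq\tr M_+\leq R,
\end{equation}
with $r,R>0$ independent of $\eta$.

Restrict $\Psi$ to $\rho\geq I$ and $\tau\geq\tau_0I$, where $\tau_0=\min(1,1/(2R))$. Fix $\eta$. On the set $\{\Psi\geq d/2\}$, (\ref{bound}) shows that $x,y$ are bounded and that the entropies are bounded below. Thus $M_1,M_2$ stay in a compact set of positive definite matrices. Then $\tau,\rho$ are bounded too, since by (\ref{scale}) $V$ and $W_\chi$ grow only logarithmically in them. Pass to a subsequence of a maximizing sequence along which $\tau,\rho,M_1,M_2$ converge and the laws converge weakly. Means and expectations of Lipschitz functions converge. In the limit the entropies can only jump up, and the covariances can only jump down. Hence the maximum is attained. From now on $X,Y,\tau,\rho$ is a maximum point.

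\medskip{\em Step 2: conditions at the maximum.} The function $\tr(\tau M_-+(\rho+\varepsilon I)M_+)$ of $(M_1,M_2)$ is concave and homogeneous of degree one. Let $(\tau_1,\tau_2)$ be its gradient at our point; by monotonicity $\tau_1,\tau_2\geq\rho>0$. The linear function with these coefficients majorizes it, and at our point
\begin{equation}\label{euler}
\tr(\tau_1M_1+\tau_2M_2)=\tr\big(\tau M_-+(\rho+\varepsilon I)M_+\big).
\end{equation}
So $(X,Y)$ still maximizes $\Psi$ after the trace term is replaced by this linear function. Optimize the modified expression over $X$ with a prescribed mean $x'$. By Proposition 4(ii), the terms depending on the law of $X$ through more than its mean become
$$-(1+\eta)\,W_{\varphi/(1+\eta)}\big(\tau_1/(1+\eta),x'\big).$$
For $x'=x$ the unique optimizer is $X$ itself. The same applies to $Y$. Therefore (\ref{Q}) is an upper Hessian of $V(\tau,\cdot,\cdot)$ at $(x,y)$, with
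$$A=(1+\eta)M_1^{-1}-\tau_1,\qquad B=(1+\eta)M_2^{-1}-\tau_2,$$
and with $D\geq0$ the Hessian of $W_\chi(\rho,\cdot)$ at $x+\sigma y$.

Let $C$ be the Hessian of $z\mapsto V(\tau,x+z,y+z)$ at $0$. We have $0\leq C\leq\Lambda I$, because Proposition 4(ii) exhibits this function as an infimum of functions with Hessians at most $\Lambda I$. We are free to increase $\tau$ and $\rho$, so Proposition 4(i) gives
\begin{equation}\label{CD}
C\geq M_-^{-1}-\tau,\qquad D\geq M_+^{-1}-\rho .
\end{equation}
The first of these is an equality if $\tau>\tau_0I$. From (\ref{rR}), (\ref{euler}) and (\ref{CD}),
\begin{equation}\label{upper}
\tr(AM_1+BM_2-DM_+)\leq n-\tr\tau M_-+2\eta n-\varepsilon r .
\end{equation}

\medskip{\em Step 3: a lower bound for $\tau$.} We show that
\begin{equation}\label{twothirds}
\tau\geq\big(\tfrac23-o(1)\big)M_-^{-1}\qquad\mbox{as }\eta\to0 .
\end{equation}
Choose linear coordinates in which $M_1=\alpha^2$ and $M_2=\beta^2$, with $\alpha,\beta$ diagonal and $\alpha+\beta=I$. The matrices $\tau,\tau_i$ and the Hessians transform as quadratic forms, dually to covariances. With $\omega=\alpha\beta\leq\frac14I$ we have $M_+=I$ and $M_-=\omega^2$. By (\ref{rR}), the bound on $C$ becomes $C\leq\Lambda RI$.

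Let ${\cal D}H$ be the derivative of $M_-$ when $(M_1,M_2)$ moves in the direction $(H,H)$. By monotonicity, ${\cal D}$ and its adjoint ${\cal D}^*$ preserve order, and $\tau_1+\tau_2\geq{\cal D}^*\tau$. Both maps commute with sign changes of the coordinates, so they preserve diagonal matrices. On these, a scalar differentiation shows that they act as multiplication by $\alpha^3+\beta^3=I-3\omega$.

Proposition 6(i) gives $C\leq A+B$. Since $\alpha^{-2}+\beta^{-2}=\omega^{-2}-2\omega^{-1}$, this and (\ref{CD}) yield
$$\tau\geq{\cal D}^*\tau+2\omega^{-1}-\eta\omega^{-2}.$$
Starting from $\tau\geq\omega^{-2}-\Lambda RI$, we obtain by induction, for $k\geq1$,
$$\tau\geq\big(\tfrac23-k\eta\big)\omega^{-2}-\Lambda R(I-3\omega)^k\geq\Big(\frac23-k\eta-\frac{\Lambda R}k\Big)\omega^{-2}.$$
Taking $k$ of order $\eta^{-1/2}$ proves (\ref{twothirds}). In the original coordinates $M_-\leq RI$. So for small $\eta$ we have $\tau>\tau_0I$ there, and hence $C=M_-^{-1}-\tau$.

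\medskip{\em Step 4: the contradiction.} Rescale the coordinates of Step 3 so that $M_-=I$. Then $M_1=\beta^{-2}$, $M_2=\alpha^{-2}$ and $M_+=\omega^{-2}$. Also $\tau=I-C$, with $0\leq C\leq(\frac13+o(1))I$. Take $C_1,C_2$ from Proposition 6(ii), and apply Lemma 9 to $C_1,\beta$ and to $C_2,\alpha$. Since $\alpha+\beta=I$,
$$\tr C\leq\tfrac12\tr(\beta^{-1}C_1+\alpha^{-1}C_2)+\tfrac12\tr C+o(1).$$
The number $Q_j=Q(e_j/\beta_j,\sigma e_j/\alpha_j)$ is at least $C_1[e_j]/\beta_j^2$ and at least $C_2[e_j]/\alpha_j^2$. So $Q_j=\beta_jQ_j+\alpha_jQ_j\geq C_1[e_j]/\beta_j+C_2[e_j]/\alpha_j$. Summing over $j$,
$$\tr(AM_1+BM_2-DM_+)=\sum_jQ_j\geq\tr C-o(1)=n-\tr\tau M_--o(1).$$
For small $\eta$ this contradicts (\ref{upper}). \done

To pass to sets we use two further lemmas, also proved in Section 4. The first is a variant of the (B)-theorem of [C-F-M]. The second is a rigidity statement of the kind used in [N-T]. In both, $K$ is convex and has the origin in its interior.

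\head{Lemma 10.} {\em The function $s\mapsto\log m(e^sK)$ is concave on $\R$.}

\head{Lemma 11.} {\em If $K$ is closed and $A$ is the Hessian of $W_K(I,\cdot)$ at $0$, then $K+\ker A=K$.}

\head{Proof of Theorem 3.} Boundaries of convex sets are null, and $m$ vanishes on a convex set that does not have $0$ in its interior. So we may assume that $K,L$ are closed neighborhoods of $0$. Writing $d_M$ for the distance to $M$, put
$$\varphi_1=kd_{aK},\quad\psi_1=kd_{bL},\quad\chi=kd_{aK+\sigma bL},\quad\varphi=2kd_{aK},\quad\psi=2kd_{bL}.$$
These functions satisfy the hypothesis of Proposition 7. If $a+b=1$, we let $k\to\infty$ in (\ref{fun}) and use (\ref{scale}) to get (\ref{mineq}).

Next let $b=1$. Add to $\varphi_1$ and to $\varphi$ the same non-negative Lipschitz convex function $q_k$, where $q_k\uparrow\frac12(a^{-2}-1)|\cdot|^2$. The first case of Proposition 7 gives, in the limit,
$$W_{aK\cap L}(a^{-2}I,0)+W_{aK+\sigma L}(I,0)\leq W_{aK}(a^{-2}I,0)+W_L(I,0).$$
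By (\ref{scale}) this is (\ref{mineq}). Exchanging $K$ and $L$ gives the case $a=1$.

Finally, replace $(a,b)$ by $(e^sa,e^sb)$ in (\ref{mineq}). By Lemma 10 the logarithm of the left side is concave in $s$. We have proved the inequality for $e^s=1/(a+b)\leq1$ and for $e^s=1/\max(a,b)\geq1$. Hence it holds for $s=0$. \done

\head{Proof of Theorem 1.} For any convex set $M$ and any point $p$, translation gives
\begin{equation}\label{trans}
m(M-p)=e^{|p|^2/2}\inf_\theta\int_Me^{\langle\theta,x-p\rangle}d\mu(x)\leq e^{|p|^2/2}\mu(M).
\end{equation}
By Jensen's inequality, equality holds if $p$ is the centroid of $M$. Since $L-p=L-c$, Theorem 3 with $a=b=1$ and $\sigma=-1$ yields
\begin{align*}
e^{(|p|^2+|c|^2)/2}\mu(K)\mu(L)&=m(K-p)\,m(L-p)\\
&\leq m\big((K\cap L)-p\big)\,m(K-L)\leq e^{|p|^2/2}\mu(K\cap L)\,\mu(K-L).
\end{align*}
This is (\ref{main}). For optimality, take parallel layers $K\supset L$, orthogonal to $c$, with centroid $c$ and widths $\varepsilon$ and $\varepsilon^2$. Then $\mu(K\cap L)=\mu(L)$, and $\mu(K-L)/\mu(K)\to e^{|c|^2/2}$ as $\varepsilon\to0$.

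Suppose that equality holds in (\ref{main}). Put $K'=K-p$ and $L'=L-p$. By Theorem 3 and (\ref{scale}),
$$W_{(K'-x)\cap(L'-y)}(\tau,0)+W_{K'-L'}(\tau,x-y)\leq W_{K'}(\tau,x)+W_{L'}(\tau,y)$$
near $(I,0,0)$, with equality at that point. Let $A,B,C,D$ be the Hessians in $x$ of $W_{K'},W_{L'},W_{K'\cap L'},W_{K'-L'}$ at $(I,0)$. Then (\ref{Q}), with $\sigma=-1$, is an upper Hessian of the first term, and differentiation in $\tau$ gives (\ref{stat}). By Lemma 8, $AB=0$. So $E=\ker A$ satisfies $E^\perp\subseteq\ker B$, and Lemma 11 gives $K+E=K$ and $L+E^\perp=L$.

For any pair with these two invariances, $K-L=\R^n$ and $\mu(K\cap L)=\mu(K)\mu(L)$. Such a pair gives equality in (\ref{main}) exactly when $c=0$. \done

To deduce Theorem 1A, write $(X_i)$ as an injective linear image of a standard Gaussian vector, and let $K,L$ be the preimages of the two rectangles. Their centroids coincide, and $K-L$ lies in the preimage of the difference of the rectangles.

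\head{Proof of Theorem 2.} Assume the five conditions. Reflecting $K$, $L$ and the sum as needed, we may suppose that $s,t,a>0$. Put $a'=\min(a,1)$, $b'=\min(|b|,1)$ and $\sigma=\operatorname{sign}b$. Then $a'+b'\geq1$, $s\geq1/b'$ and $t\geq1/a'$. Since $0\in K\cap L$, Theorem 3 for $a',b',\sigma$ implies (\ref{four}) by inclusion.

For necessity it suffices to test the layers $L_r=\{x:|x_1|\leq r\}$. Taking $K=L_1$ and $L=\R^n$ gives $|s|\geq1$. Taking $K=L_r$ and $L=L_{r^2}$ with $r\to0$ gives $|at|\geq1$. Symmetrically, $|t|\geq1$ and $|bs|\geq1$. Finally, $K=L=L_r$ gives
$$1-\mu(L_{(|a|+|b|)r})\leq2\big(1-\mu(L_r)\big),$$
which fails for large $r$ if $|a|+|b|<1$. \done

\head{Remark 12.} Intersections do not preserve centroids, so Theorem 1 cannot be iterated, but Theorem 3 can. With (\ref{trans}) it shows that convex sets $K_1,\ldots,K_N$ with a common centroid $c$ satisfy
$$\mu\Big(\bigcap_{i\leq N}K_i\Big)\prod_{j=2}^N\mu\Big(\Big(\bigcap_{i<j}K_i\Big)-K_j\Big)\geq e^{(N-1)|c|^2/2}\prod_{i\leq N}\mu(K_i).$$

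\section{Proofs of the Lemmas}

The case $\sigma=-1$ of Lemma 8 rests on the following inequality.

\head{Lemma 13.} {\em Let $A,B\geq0$, $G=(I+A+B)^{-1}$ and $S=(I+A)^{-1}+(I+B)^{-1}-G$. Then $0<S\leq2I$ and
$$\tr S^{-1}\geq n+\tr AGB,$$
with equality only if $AB=0$.}

\head{Proof.} Put $p=(I+A)^{-1}$ and $q=(I+B)^{-1}$. The bounds on $S$ follow from $0<G\leq p,q\leq I$. Let $T$ be the matrix in (\ref{T}). Then $\tr T=n+\tr AGB$, $G=pTq$ and $T^{-1}-S=G-qp$. Expanding the square below, we find
\begin{equation}\label{square}
\tr S^{-1}-\tr T=\|S^{-1/2}-S^{1/2}T\|^2+J,\qquad J=\tr T^*(G-qp)T .
\end{equation}
We show that $J\geq0$. By the singular value decomposition of $h(A)^{1/2}h(B)^{1/2}$, there are square matrices $u,v$ with $h(A)=uu^*$ and $h(B)=vv^*$ such that $c=u^*v$ is diagonal, with entries in $[0,1)$. Put $s=(I-c^2)^{1/2}$ and $k=cs^{-2}$. Then $T=(I-vcu^*)^{-1}=I+vku^*$. Transposing $G=pTq$ gives
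$$G-qp=(u-vc)\,k\,(v-uc)^*.$$
Let $N=I-v^*v$. Since $c^2=v^*uu^*v\leq v^*v\leq I$, we have $0\leq N\leq s^2$. With $w=v-ukN$, multiplication gives
$$T^*(v-uc)=w,\qquad T^*(u-vc)=u-wc .$$
Writing $U=u^*u\leq I$, we have
$$w^*u=c-NkU,\qquad w^*w=I-N-ckN-Nkc+NkUkN .$$
Hence
\begin{align*}
J&=\tr kw^*u-\tr ckw^*w\\
&=\tr(ck+2c^2k^2)N-\tr kNkU-\tr ckNkUkN\\
&\geq\tr c^2k^2N-\tr ckNk^2N,
\end{align*}
where we used $U\leq I$ and $ck=k^2-c^2k^2$. Write $N=s\Theta s$ with $0\leq\Theta\leq I$, and put $x_i=c_i^2$, $y_i=c_i^2/s_i^2$. The last expression equals
$$\sum_ix_iy_i\Theta_{ii}-\sum_{i,j}x_iy_j\Theta_{ij}^2=\sum_ix_iy_i(\Theta-\Theta^2)_{ii}+\frac12\sum_{i,j}(x_i-x_j)(y_i-y_j)\Theta_{ij}^2 .$$
This is non-negative, because $y_i$ is an increasing function of $x_i$.

If equality holds in the lemma, then $S=T^{-1}$ by (\ref{square}). So $G=qp$, that is, $I+A+B=(I+A)(I+B)$. \done

\head{Proof of Lemma 8.} Proposition 6(ii) gives $Q\geq0$, so $D\leq A$ and $D\leq B$.

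Let $\sigma=-1$, and keep the notation of Lemma 13. By Proposition 6(i), $C\leq A+B$. Hence $\Delta=h(A+B)-h(C)=(I+C)^{-1}-G\geq0$. Proposition 6(iii) with $T=-\frac12G(A-B)$ reads
\begin{align*}
\tfrac14\tr h(C)&\leq\tfrac14\tr\big(A+B-(A-B)G(A-B)\big)-\tr D\\
&=\tfrac14\tr h(A+B)+\tr AGB-\tr D .
\end{align*}
Thus $\tr D\leq\tr AGB+\frac14\tr\Delta$. On the other hand, (\ref{stat}) says that $(I+D)^{-1}\leq S-\Delta$. By convexity of the trace of the inverse, and since $S\leq2I$,
$$n+\tr D\geq\tr(S-\Delta)^{-1}\geq\tr S^{-1}+\tr S^{-2}\Delta\geq\tr S^{-1}+\tfrac14\tr\Delta .$$
So $\tr S^{-1}\leq n+\tr AGB$, and Lemma 13 gives $AB=0$. Then $S=I$, and $D=0$ since $D\leq A,B$. Now (\ref{stat}) says that $\Delta\leq0$, so it is an equality.

Let $\sigma=1$. Proposition 6(i) gives $C\leq A+B-4D$. Put $P=(I+D)^{1/2}$, $A'=P^{-1}(A-D)P^{-1}$ and $B'=P^{-1}(B-D)P^{-1}$. Then $I+C\leq P(I+A'+B')P$. Multiplying (\ref{stat}) by $P$ on both sides, we get
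$$(I+A'+B')^{-1}+I\leq P(I+C)^{-1}P+I\leq(I+A')^{-1}+(I+B')^{-1}.$$
By (\ref{rot}) the trace of the first matrix is at least that of the last. So all three are equal. \done

\head{Proof of Lemma 9.} By continuity we may assume $C'>0$. The matrix $P=C^{-1}\#C'$ satisfies $PCP=C'$ and $0<P\leq C^{-1}\#C=I$. Put $G=C-C'$. Then $0\leq G\leq\kappa I$ and $C'\leq\kappa P^2$, so
$$\tr C'(I-G)^{-1}=\tr C'+\tr C'G(I-G)^{-1}\leq\tr C'+\frac\kappa{1-\kappa}\tr P^2G .$$
Here $\tr P^2G\leq n$. Since $3t^2-t^4\leq2t$ on $[0,1]$,
$$\tr C'+\tfrac12\tr P^2G=\tfrac12\tr(3P^2-P^4)C\leq\tr PC .$$
Finally,
$$2\tr PC\leq\|\beta^{-1/2}PC^{1/2}\|^2+\|\beta^{1/2}C^{1/2}\|^2=\tr(\beta^{-1}C'+\beta C).$$
\done

\head{Proof of Lemma 10.} Put $f(t)=W_K(tI,0)$. By (\ref{scale}) we must show that $f(e^s)$ is convex, that is, $f'+tf''\geq0$. Let $X$ have the law $\nu$ of Proposition 4. Freezing the optimal $\theta$ in (\ref{W}) gives a function touching $f$ from below at $t$. Hence $f'=\frac12\E|X|^2$ and $f''\geq-\frac14\Var|X|^2$.

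We use the Poincar\'e inequality of [C-F-M]: if $X$ has a log-concave density with respect to $N(0,t^{-1}I)$, and $g$ is a polynomial with $\E\nabla g(X)=0$, then $\Var g(X)\leq\frac1{2t}\E|\nabla g(X)|^2$. As $\E X=0$, we may take $g=|\cdot|^2$. This gives $t\Var|X|^2\leq2\E|X|^2$, as required. \done

\head{Proof of Lemma 11.} Let $u$ be a unit vector with $Au=0$, and let $\theta,\nu$ be as in Proposition 4. Under $\nu$, the variable $\xi=\langle z,u\rangle$ has mean $0$ and variance $1$. By Pr\'ekopa's theorem on marginals (see [B-L]), its density is $f(t)=e^{-w(t)-t^2/2}$ on an interval $(t_-,t_+)\ni0$, with $w$ convex. Let $w'$ be the right derivative. Integration by parts gives
$$1=\big[tf(t)\big]_{t_-}^{t_+}+\E\xi^2+\E\,\xi\big(w'(\xi)-w'(0)\big).$$
The first and third terms are non-negative, so they vanish. Thus $w$ is affine and the interval is all of $\R$.

Let $K_t=\{z\in u^\perp:z+tu\in K\}$, and let $\nu'$ be the finite measure on $u^\perp$ with density $e^{\langle\theta,z\rangle-|z|^2/2}$. We have shown that $\log\nu'(K_t)$ is affine on $\R$. It is bounded above, so it is constant. Consequently some fixed ball meets every $K_t$. So $K$ contains points $tu+O(1)$ as $t\to\pm\infty$. Being closed and convex, it is invariant under translation along $u$. \done

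\end{document}
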